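\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate,natbib,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{fact}{Fact}
\newcommand{\one}{\bm{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title{R\&D Networks: Will All Rivals Collaborate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider $n$ Cournot rivals who form bilateral alliances and then do cost-reducing research, which they share with their partners. Goyal and Moraga-Gonz\'alez (2001) showed that the complete network is pairwise stable and left open whether it is the only stable network. We show that all firms are active on every network exactly when the research cost parameter exceeds a threshold of about $(n+1)/4$. In large industries, the complete network is uniquely stable once the parameter exceeds this threshold by $1+\varepsilon$, and the constant $1$ is sharp. For every $n\geq4$, no other regular network is stable above the threshold. Efficiency calls for about half as many links: when $n$ is even and the parameter is at least $5n/4$, the efficient networks are exactly those in which each firm has $n/2$ partners.
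\end{abstract}

\maketitle

\section{Introduction}

Firms that compete for customers often cooperate in research. Bilateral R\&D partnerships are common in industries such as pharmaceuticals and computing \citep{H02}, and a single firm may belong to many of them. Each partnership gives a firm access to a rival's discoveries. It also hands the firm's own discoveries to that rival, which weakens the incentive to make them.

Which networks of partnerships will form, and which would be best for society? \citet{GM01} introduced the standard model for studying these questions. Firms first form links, then choose research efforts that lower their own and their partners' marginal costs, and finally compete in quantities. Goyal and Moraga-Gonz\'alez show that the complete network is pairwise stable, and that some sparser networks give higher welfare. This suggests that rivals collaborate too much. The conclusion is only as strong as the prediction, however, and other networks might also be stable. For a general number of firms this possibility has remained unresolved, even among regular networks (in which all firms have the same number of partners).

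The difficulty is that one new link changes every firm's effort. The two new partners obtain lower costs but have less reason to do research. Their other partners lose some of that research, the price moves, and all firms respond again. To rule out a network, we must find two firms that both gain after all of these adjustments.

Our main result determines when the complete network is uniquely stable in a large industry. Let effort $e$ cost $\gamma e^2$. We first show that every network has an equilibrium in which all $n$ firms produce if and only if $\gamma$ exceeds a threshold, which is $(n+1)/4$ up to rounding. Uniqueness holds on almost all of this range, but not on all of it. If $\gamma\geq(n+1)/4+1+\varepsilon$, every incomplete network contains two firms that want to link. If instead $\gamma\leq(n+1)/4+1-\varepsilon$, there is a stable network in which the industry splits into three closed alliances.

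To prove uniqueness, we pair the firm doing the most research with the firm doing the most research among its non-partners. The first firm's main loss from this link comes from the expansion of its non-partners. How much they can expand is bounded in terms of the research they already do, and so in terms of the research that the new partner brings. The gain and the loss can therefore be compared without solving for the equilibrium.

We next give two results that hold for any $n\geq4$. No incomplete regular network is stable anywhere in the range where all firms are active. And if $\gamma\geq5n/4$, then adding any link to any network benefits both firms involved.

Finally, we maximize welfare over all networks. When $\gamma\geq5n/4$ and $n$ is even, a network is efficient if and only if each firm has exactly $n/2$ partners. So the unique stable network has about twice the efficient number of links. When research is cheaper, asymmetric networks can outperform all regular ones.

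\subsection{Related Literature}

The model of \citet{GM01} adds network formation to a two-stage R\&D game in the tradition of \citet{AJ88}. With a homogeneous product and any number of firms, they prove that the complete network is stable and that an intermediate degree maximizes welfare among regular networks. They show that no other regular network is stable when there are four firms, and study asymmetric networks when there are three. \citet{Z05} allows technological heterogeneity in the same two small cases, and \citet{A17} studies welfare on regular networks.

The closest recent paper is \citet{HKM26}, which lets firms differ in research productivity and shows that the complete network can then be unstable. They describe stability beyond the complete network as intractable even with identical firms, and examine it by simulation. They also prove that the first-order conditions have a unique positive solution on every network when $\gamma>n[2(n-1)^2+n]/(n+1)^2$, a bound asymptotic to $2n$. For identical firms, we replace this bound with the exact one and obtain stability and efficiency results that range over all networks.

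More is known when a link lowers costs by a fixed amount. In that setting, \citet{GJ03} show that the complete network is uniquely stable when links are cheap, \citet{W10} finds that efficient networks can be highly asymmetric, and \citet{DH14} study stochastic stability. \citet{KLZ19} allow endogenous effort chosen at the same time as output, so that effort is proportional to output. The force behind our results is absent from these models: here a firm with more partners does less research per unit of output.

We use two tools from the literature on network games. Equilibrium outputs are proportional to Katz--Bonacich centralities, as in \citet{BCZ06}. We also represent a change to a link as a change to the incentives of individual agents. \citet{SZZ23} prove such an equivalence for discrete changes to a network. \citet[Proposition 2]{DS26} write the marginal effect of a link subsidy as an action-weighted sum of the effects of subsidizing its endpoints. Proposition \ref{p:link} adapts these identities to the present game, where a link also changes what its endpoints supply to their existing partners.

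\section{Model}

There are $n\geq4$ firms selling a homogeneous good. A network is a symmetric matrix $\bm G\in\{0,1\}^{n\times n}$ with zero diagonal. Distinct firms $i$ and $j$ are \emph{partners} if $G_{ij}=1$ and \emph{non-partners} otherwise. We write $d_i$ for the number of partners of $i$.

Given a network, firms simultaneously choose research efforts $e_i\geq0$. After observing efforts, they simultaneously choose quantities $q_i\geq0$. With $Q=\sum_lq_l$, the profit of firm $i$ is
\[
\pi_i=(\alpha-Q)q_i-\Big(\bar c-e_i-\sum_jG_{ij}e_j\Big)q_i-\gamma e_i^2 .
\]
The three terms are:
\begin{itemize}
\item revenue under linear inverse demand;
\item production costs, where the baseline marginal cost $\bar c<\alpha$ is reduced by the research of the firm and of its partners;
\item research costs, with parameter $\gamma\geq1$.
\end{itemize}
We choose units so that $\alpha-\bar c=1$. An \emph{equilibrium} is a pure subgame-perfect equilibrium of this two-stage game, and a firm is \emph{active} if it produces a positive quantity.

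Except in Proposition \ref{p:eq}(b), we maintain the following condition.

\begin{assumption}\label{a:active}
$\gamma>\gamma_0:=\lfloor(n+1)^2/4\rfloor/(n+1)$.
\end{assumption}

We will see that each network then has a unique equilibrium, with profits $\pi_i(\bm G)$. A network is \emph{pairwise stable} \citep{JW96} if no firm strictly gains by deleting one of its links, and no missing link would make one endpoint strictly better off and the other weakly better off. It is \emph{efficient} if it maximizes total surplus
\[
\mathcal W(\bm G)=\frac{Q^2}{2}+\sum_i\pi_i(\bm G)
\]
over all networks on the $n$ firms.

\subsection{Remarks on the model}

This is the homogeneous-product model of \citet{GM01} without leakage of research to non-partners. Links have no direct cost, so a firm declines a link only because of its effect on competition. As is usual in linear models, we do not truncate prices or marginal costs at zero.

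The literature takes $\gamma$ large enough for equilibria to be interior. Proposition \ref{p:eq} shows that Assumption \ref{a:active} is exactly what this requires when all networks are allowed. For smaller $\gamma$ one must also deal with exit, and we make no claims about stability in that case.

\section{Equilibrium Effects Of A New Link}

This section solves the game on a fixed network and then describes how outputs respond to a link. We use the notation
\[
N=n+1,\qquad\Gamma=N\gamma,\qquad\Gamma_0=\lfloor N^2/4\rfloor,\qquad k_i=d_i+1,\qquad m_i=N-k_i .
\]
So $k_i$ firms use the research of firm $i$, which has $m_i-1$ non-partners. Let $\bm B=\bm I+\bm G$, $\bm M=\operatorname{diag}(m_i)$, and $\bm P=\bm B\bm M/\Gamma$. Column $i$ of $\bm P$ sums to $k_im_i/\Gamma\leq\Gamma_0/\Gamma$. Under Assumption \ref{a:active} we can therefore define
\[
\bm R=(\bm I-\bm P)^{-1}=\sum_{t\geq0}\bm P^t,\qquad\bm x=\bm R\one,\qquad y_i=\frac{m_ix_i}{\Gamma},\qquad Z=1+\sum_ix_i .
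\]

\begin{proposition}\label{p:eq}
\begin{enumerate}[(a)]
\item If $\gamma>\gamma_0$, every network has a unique equilibrium. All firms are active, and
\[
q_i=\frac{x_i}{Z},\qquad e_i=\frac{y_i}{Z},\qquad\pi_i=a_iq_i^2,\quad\text{where }a_i=1-\frac{m_i^2}{N\Gamma}.
\]
\item If $\gamma\leq\gamma_0$, some network has no equilibrium in which all firms are active.
\end{enumerate}
\end{proposition}

A unit of output leads firm $i$ to do $m_i/\Gamma$ units of research, and this research reaches $k_i$ firms. The feedback between output and research is thus strongest when firms are linked to about half of the industry. At $\gamma_0$, a clique of that size leaves no room for an isolated rival.

Equilibrium outputs solve $(\bm I+\one\one^\top-\bm P)\bm q=\one$. Let $\bm\Phi$ be the inverse of this matrix. Fix a firm $i$, and define
\[
\phi_l=\Phi_{il},\qquad\bm S=\bm B\bm\phi .
\]
Then $\phi_l$ is the effect on the output of $i$ of a marginal cost reduction at firm $l$. Likewise, $S_l$ is the effect of a cost reduction shared by $l$ and all of its partners. These quantities also determine the effect of a link.

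\begin{proposition}\label{p:link}
Let $i$ and $j$ be non-partners, and let primes denote values after their link is added. Then
\begin{align}
\Gamma(q_i'-q_i)&=q_j'\big[(m_j-1)\phi_i-S_j\big]+q_i'\big[(m_i-1)\phi_j-S_i\big]\label{e:pre}\\
&=q_j\big[m_j\phi_i'-S_j'\big]+q_i\big[m_i\phi_j'-S_i'\big].\label{e:post}
\end{align}
Firm $i$ strictly gains from the link if $q_i'\geq(1-\tau_i)q_i$, where $\tau_i=(2m_i-1)/(2N\Gamma)$.
\end{proposition}

The terms in $\phi_i$ and $\phi_j$ record that each new partner receives the other's research. The terms in $S_i$ and $S_j$ record that each now does less research per unit of output. Because it saves on research costs, a firm can gain even if its output falls slightly.

\section{Stable Networks In Large Industries}

We now ask whether any incomplete network is stable. With many firms, the answer changes one unit above the threshold in Assumption \ref{a:active}.

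\begin{theorem}\label{t:main}
For every $\varepsilon\in(0,1)$ there is an $n_0$ such that the following hold for all $n\geq n_0$.
\begin{enumerate}[(a)]
\item If $\gamma\geq\frac{n+1}{4}+1+\varepsilon$, the complete network is the unique pairwise stable network.
\item If $\gamma_0<\gamma\leq\frac{n+1}{4}+1-\varepsilon$, the complete network and some network consisting of three disjoint cliques are both pairwise stable.
\end{enumerate}
\end{theorem}

The theorem says that full collaboration is the only stable outcome except in a window of length about one. Part (a) uses only the incentive to add links. It therefore also excludes incomplete networks under any solution concept that lets two firms form a link from which both strictly gain.

To see where the constant comes from, consider two cliques that each contain about half of the firms. Suppose the first has much stronger feedback and serves nearly the whole market. If its member $i$ links to a member $j$ of the second clique, the marginal cost of $i$ falls by about $e_j$. There are two offsetting losses. Firm $j$ receives the research of $i$, and the second clique amplifies this advantage. In addition, $i$ does less research, which weakens its own clique. Each loss turns out to be about $y_ie_j$, so
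\[
q_i'-q_i\approx(1-2y_i)\,e_j .
\]
The link is refused when $y_i>1/2$. In a clique of size $N/2$ we have $y_i=1/(2\gamma-N/2)$, which exceeds $1/2$ exactly when $\gamma<N/4+1$.

The proof of part (a) shows that this configuration is asymptotically the worst case. In part (b), a small third clique holds the firms that must be left out of the second clique to keep it weaker than the first.

\section{Stable Networks With Any Number Of Firms}

Theorem \ref{t:main} does not say how large the industry must be. The next result applies to every $n\geq4$.

\begin{theorem}\label{t:alln}
Adding any missing link strictly raises the profits of both of its endpoints if either
\begin{enumerate}[(a)]
\item the network is regular, or
\item $\gamma\geq5n/4$.
\end{enumerate}
Hence the complete network is the unique pairwise stable regular network, and it is the unique pairwise stable network when $\gamma\geq5n/4$.
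\end{theorem}

Part (a) extends the four-firm result of \citet{GM01} to every $n$ under Assumption \ref{a:active}. It holds inside the window of Theorem \ref{t:main}(b), so multiplicity there requires firms with different degrees. Part (b) implies that myopic link formation reaches the complete network from any starting point, since a missing link is always accepted and an existing one is never dropped.

The key step for part (b) is that, when research is costly enough, a cost reduction at any other firm weakly lowers the output of $i$. These negative effects must add up to less than the effect $\phi_i$ of the firm's own cost reduction, which bounds the losses in \eqref{e:post}.

Together, the two theorems give an absolute constant $C$ such that the complete network is uniquely stable for all $n\geq4$ and all $\gamma\geq(n+1)/4+C$. Indeed, we can take $\varepsilon=1/2$ and $C=\max\{3/2,n_0\}$.

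\section{Efficient Networks}

We now compare the stable network with the efficient ones. Summing the equilibrium conditions over firms gives
\begin{equation}\label{e:Q}
Q=\frac nN\Big(1-\sum_i\frac{q_i}{Q}\cdot\frac{k_im_i}{N\Gamma}\Big)^{-1}.
\end{equation}
Since $k_im_i\geq n$, no network has lower total output than the complete network. Output is high when degrees are near $n/2$. Welfare also depends on who produces, however. An asymmetric network shifts production toward low-cost firms, and this could justify some loss of output. The next theorem limits this possibility.

\begin{theorem}\label{t:eff}
Suppose $\gamma\geq5n/4$.
\begin{enumerate}[(a)]
\item If $n$ is even, a network is efficient if and only if every firm has $n/2$ partners.
\item If $n$ is odd, every efficient network satisfies $\sum_i\frac{q_i}{Q}\big(d_i-\frac n2\big)^2<4$.
\end{enumerate}
\end{theorem}

With an even number of firms, efficiency fixes the number of partners of each firm and places no restriction on who they are. With an odd number we do not identify the efficient networks exactly, but the output-weighted mean squared distance of degrees from $n/2$ is bounded independently of $n$.

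The idea of the proof is that market shares can differ only if degrees do. We bound the variance of market shares by the dispersion of degrees around $n/2$, and find that the gain from reallocating production is smaller than the cost of that dispersion. Assumption \ref{a:active} alone is not enough for this conclusion.

\begin{example}
Let $n\to\infty$ with $\gamma/n\to\kappa>1/4$, and put $r=1/(4\kappa)$. Write $\av{\cdot}$ for an average over firms. If the $x_i$ are bounded, Proposition \ref{p:eq} and $Q=1-1/Z$ give
\[
n\Big(\mathcal W-\frac12\Big)=\frac{\av{x^2}-\av{x}}{\av{x}^2}+o(1).
\]
In a regular network $x_i=\Gamma/(\Gamma-k_im_i)$, so this is at most $r+o(1)$. Now let $\lfloor n/2\rfloor$ firms form a clique and leave the others isolated. Then $x_i\to1/(1-r)$ in the clique and $x_i\to1$ outside it, so the limit is $2r/(2-r)^2$. This exceeds $r$ when $\kappa<(2+\sqrt2)/8\approx0.427$. For such $\kappa$ and large $n$, no regular network is efficient.
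\end{example}

\section{Conclusion}

We have studied research alliances among Cournot rivals without restricting the shape of the network. In large industries where all firms remain active, full collaboration is the only stable outcome outside a narrow window of research costs, whose width we identify. When research is sufficiently costly, an efficient network has only about half of all possible links. Excessive collaboration is then a prediction of the model that does not depend on selecting among stable networks.

Two questions remain. One is the exact uniqueness threshold for each fixed $n$. The other is the exact form of efficient networks when $n$ is odd or $\gamma<5n/4$.

\appendix

\section{Omitted Proofs}

We write $t^+=\max\{t,0\}$, and $\delta_{il}$ for the Kronecker delta.

\begin{proof}[Proof of Proposition \ref{p:eq}]
Fix efforts, and let $\bm z=\bm B\bm e$ and $p=1-Q$. The Cournot conditions are $q_l=(p+z_l)^+$. So $p$ is the unique solution of $p+\sum_l(p+z_l)^+=1$, and firm $i$ earns $q_i^2-\gamma e_i^2$. For a set $A$ of firms, let
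\[
p_A=\frac{1-\sum_{l\in A}z_l}{|A|+1}.
\]
Since $\sum_l(p+z_l)^+=\max_A\sum_{l\in A}(p+z_l)$, we have $p=\min_Ap_A$, and every minimizing set contains all active firms. The function $z_i+p_A$ is affine in $e_i$ with slope
\begin{equation}\label{e:slope}
1-\frac{\sum_{l\in A}B_{il}}{|A|+1}.
\end{equation}
For the set $\mathcal N$ of all firms, this slope is $m_i/N>0$. In an equilibrium where all firms are active, $\mathcal N$ is the only minimizer, so the first-order conditions give
\begin{equation}\label{e:foc}
e_i=m_iq_i/\Gamma,\qquad\bm q=p\one+\bm P\bm q .
\end{equation}

\emph{Part (a).} The only solution of \eqref{e:foc} with $p=1-Q$ is $p=1/Z$ and $\bm q=\bm x/Z$, which gives the stated formulas. This profile is an equilibrium. After any change in $e_i$, the profit of $i$ is at most $(z_i+p_{\mathcal N})^2-\gamma e_i^2$. This bound is strictly concave in $e_i$, is maximized at the proposed effort, and equals profit there.

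It remains to show that all firms are active in any equilibrium. Let $A^*$ be the set of active firms, which is nonempty, and let $\tilde k_i=\sum_{l\in A^*}B_{il}$. An inactive firm chooses zero effort. If $e_i>0$, the left derivative of profit in $e_i$ is non-negative. The left derivative of $q_i$ equals \eqref{e:slope} for some minimizing set, so it is at most $1-\tilde k_i/N$. Thus $e_i\leq(N-\tilde k_i)q_i/\Gamma$ for every $i$, and
\[
Q=|A^*|p+\sum_i\tilde k_ie_i\leq|A^*|p+\frac{\Gamma_0}{\Gamma}Q .
\]
Hence $p>0$, and every firm is active.

\emph{Part (b).} Let $\lfloor N/2\rfloor$ firms form a clique and leave the rest isolated. If all firms are active, summing \eqref{e:foc} over the clique shows that $p$ has the sign of $1-\Gamma_0/\Gamma\leq0$. But an isolated firm $l$ has $p=(1-n/\Gamma)q_l>0$, a contradiction.
\end{proof}

The remaining proofs use the notation
\[
X=1+\sum_ly_l,\qquad\eta=\max_ly_l,\qquad h_l=\frac{\Gamma}{m_l}-k_l>0,\qquad\bm\ell=\bm R^\top\one,\qquad\Lambda=\max_l\ell_l .
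\]

\begin{fact}\label{f:basic}
Every network has the following properties.
\begin{enumerate}[(i)]
\item $\bm x=\one+\bm B\bm y$, $1\leq x_l\leq X$, $Z=N+\sum_lk_ly_l$, and $q_l\leq5/N$.
\item $\ell_l\geq1$, $\sum_lx_l=\sum_l\ell_l$, and $\Lambda\leq\Gamma/(\Gamma-\Gamma_0)$.
\item $x_l=(h_l+k_l)y_l$, and $h_i\eta\leq1$ whenever $y_i=\eta$.
\item $\sum_lh_ly_l=n$. If $k_l\leq c+c'h_l$ for all $l$, then $\ell_l\leq1+c'+cy_l$ for all $l$. In particular, $\ell_l\leq1+ny_l$.
\item For each firm $i$, the vectors $\bm\phi$ and $\bm S$ satisfy
\begin{align}
\phi_l&=R_{il}-q_i\ell_l\geq\delta_{il}-q_i\ell_l,\label{e:phi1}\\
\phi_l&=\delta_{il}-q_i+m_lS_l/\Gamma,\label{e:phi2}\\
S_l&=q_i-\sum_{s:\,B_{ls}=0}\phi_s.\label{e:phi3}
\end{align}
\end{enumerate}
\end{fact}

\begin{proof}
The first three claims of (i) follow from $\bm x=\one+\bm P\bm x$. For the last, $X\leq1+nZ/\Gamma\leq Z/N+4Z/N$, because $Z\geq N$ and $\Gamma>nN/4$. Part (ii) follows from the series for $\bm R$ and the bound on the column sums of $\bm P$. Part (iii) follows from the definitions and $x_i\leq1+k_i\eta$.

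For (iv), the symmetric matrix $\bm L=\Gamma\bm M^{-1}-\bm B$ has the non-negative inverse $\bm M\bm R/\Gamma$. It satisfies $\bm L\bm y=\one$, $\bm L\one=\bm h$, and $\bm L(\bm\ell-\one)=\bm k$. So $\bm h^\top\bm y=\one^\top\bm L\bm y=n$, and applying $\bm L^{-1}$ to $\bm k\leq c\one+c'\bm h$ gives the bound.

For (v), the Sherman--Morrison formula gives $\bm\Phi=\bm R-\bm q\bm\ell^\top$, which is \eqref{e:phi1}. Equation \eqref{e:phi2} is row $i$ of $\bm\Phi(\bm I+\one\one^\top-\bm P)=\bm I$. Both it and \eqref{e:phi3} use $\bm\Phi\one=\bm q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:link}]
Subtracting the equilibrium conditions for the two networks gives
\[
\bm q'-\bm q=\bm\Phi(\bm P'-\bm P)\bm q'=\bm\Phi'(\bm P'-\bm P)\bm q .
\]
Only columns $i$ and $j$ of $\Gamma(\bm P'-\bm P)$ are nonzero. With $\bm\delta_l$ the $l$th basis vector, column $i$ is
\[
(m_i-1)\bm\delta_j-\bm B\bm\delta_i=m_i\bm\delta_j-\bm B'\bm\delta_i,
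\]
and column $j$ is obtained by exchanging $i$ and $j$. This proves \eqref{e:pre} and \eqref{e:post}. Finally, $a_i'=a_i+2\tau_i<1$, so $a_i/a_i'<1-2\tau_i<(1-\tau_i)^2$. The last claim follows from $\pi_i=a_iq_i^2$.
\end{proof}

The next fact is due to \citet{GM01}. We include a short proof.

\begin{fact}\label{f:complete}
The complete network is pairwise stable.
\end{fact}

\begin{proof}
Start from the network missing only the link $ij$, where $m_i=m_j=2$ and $q_i=q_j$. In the complete network, $S_l'=q_i'<1/4$ for all $l$. By \eqref{e:post} and \eqref{e:phi2}, $\Gamma(q_i'-q_i)\geq q_i(2-6q_i')>0$. So deleting the link strictly hurts $i$.
\end{proof}

To prove Theorem \ref{t:main}, we need a test for a profitable link that involves only the original network. For non-partners $i$ and $j$, let $\Lambda_i$ be the maximum of $\ell_l$ over the non-partners of $i$. Define $F_{ij}=\max\{F^1_{ij},F^2_{ij}\}$, where
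\begin{align*}
F^1_{ij}(u,v)&=(1-2q_i\Lambda)v-\Big(2q_i\Lambda_i-\frac1N\Big)^+u,\\
F^2_{ij}(u,v)&=\Big(1-\frac1{m_j}-q_i\Big)v-q_iu-2q_i\max\{\Lambda v,\Lambda_iu\}.
\end{align*}
We write $\widehat F_{ij}$, $\widehat F^1_{ij}$, and $\widehat F^2_{ij}$ for their values at $(u,v)=((1+1/\Gamma)y_i,\,y_j)$.

\begin{lemma}\label{l:test}
If $\widehat F_{ij}>0$ and $\widehat F_{ji}>0$, then both $i$ and $j$ strictly gain from their link.
\end{lemma}

\begin{proof}
Put $u=m_iq_i'$ and $v=m_jq_j'$. We first show that
\begin{equation}\label{e:test}
\Gamma\big((1+\tau_i)q_i'-q_i\big)\geq F_{ij}(u,v).
\end{equation}
Equations \eqref{e:phi1} and \eqref{e:phi3} give
\[
\phi_i\geq1-q_i\Lambda,\qquad\phi_j\geq-q_i\Lambda_i,\qquad S_i\leq m_iq_i\Lambda_i,\qquad S_j\leq m_jq_i\Lambda .
\]
Separating the term $s=i$ in \eqref{e:phi3} also gives $S_j\leq-\phi_i+(m_j-1)q_i\Lambda$. So the right side of \eqref{e:pre} is at least $(1-2q_i\Lambda)v-(2m_i-1)q_i\Lambda_iq_i'$. Adding $\Gamma\tau_iq_i'=(2m_i-1)q_i'/(2N)$ yields the bound $F^1_{ij}$.

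For the second bound, let $E=q_i\max\{\Lambda v,\Lambda_iu\}$. We claim that
\[
(m_j-1)q_j'\phi_i-q_i'S_i\geq\Big(1-\frac1{m_j}-q_i\Big)v-E,\qquad(m_i-1)q_i'\phi_j-q_j'S_j\geq-q_iu-E .
\]
If $S_i\geq0$, then $\phi_i\geq1-q_i$ by \eqref{e:phi2}, and the first inequality follows from the upper bound on $S_i$. If $S_i<0$, it follows from $\phi_i\geq1-q_i\Lambda$. Similarly, the second follows from $\phi_j\geq-q_i$ and $S_j\leq m_jq_i\Lambda$ if $S_j\geq0$, and from $\phi_j\geq-q_i\Lambda_i$ otherwise. Adding the two inequalities yields the bound $F^2_{ij}$, and so \eqref{e:test}.

Now let $\omega_l=(1+\tau_l)q_l'/q_l$ for $l\in\{i,j\}$, and label the firms so that $\omega_i\leq\omega_j$. Since $0<\tau_l<1/\Gamma$, we have $u/v\leq(1+1/\Gamma)y_i/y_j$. The function $F_{ij}$ is positively homogeneous and nonincreasing in $u$, so $F_{ij}(u,v)>0$. By \eqref{e:test}, $\omega_j\geq\omega_i>1$. Proposition \ref{p:link} then applies to both firms.
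\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Fact \ref{f:complete}, we need only consider incomplete networks. Let $\Delta=\gamma-N/4$, so that
\begin{equation}\label{e:h}
m_lh_l=\Gamma-k_lm_l=N\Delta+(k_l-N/2)^2 .
\end{equation}

\emph{Part (a).} Suppose there is a sequence of incomplete stable networks with $n\to\infty$ and $\Delta\geq1+\varepsilon$. For all $l$,
\[
h_l=\Gamma/m_l+m_l-N\geq2\sqrt\Gamma-N\geq2(1+\varepsilon)-o(1).
\]
By Fact \ref{f:basic}(iii), we can pass to a subsequence on which $\eta\to\eta^*<1/2$.

Since $\eta\leq1$, every firm has $m_lx_l\geq x_l+(m_l-1)\eta\geq X$, and equality holds for a firm linked to all others. So we can choose a firm $i$ with $y_i=\eta$ whose set $\mathcal T$ of non-partners is nonempty. Let $j$ maximize $y_j$ over $\mathcal T$. We show that Lemma \ref{l:test} applies to $i$ and $j$ for large $n$, which contradicts stability.

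\medskip
\emph{Case 1: $\eta^*=0$.} For all $l$, we have $q_l\Lambda\leq(5/N)(1+n\eta)=o(1)$. As $y_j\leq\eta$, this gives $\widehat F^1_{ji}\geq(1-o(1))\eta>0$.

For firm $i$, the bounds $\Lambda_i\leq1+ny_j$ and $q_i\leq5/N$ give $(2q_i\Lambda_i-1/N)^+\leq\frac95q_i+10y_j$. Hence
\[
\Gamma\widehat F^1_{ij}\geq(1-o(1))\,m_jx_j-\Big(\frac95+o(1)\Big)m_iq_ix_i .
\]
It suffices to show that $m_jx_j\geq(2-o(1))m_iq_ix_i$. If $m_jx_j\geq10X$, this holds because $m_iq_i\leq5$ and $x_i\leq X$. Otherwise, each $l\in\mathcal T$ has $m_l\leq m_lx_l\leq m_jx_j<10X$, and therefore
\[
x_l\geq X-m_l\eta\geq(1-10\eta)X\geq(1-10\eta)x_i .
\]
Summing over $\mathcal T\cup\{i\}$ gives $Z\geq(1-10\eta)m_ix_i$, so $m_iq_i\leq1+o(1)$. Since $m_j\geq2$, we also have $m_jx_j\geq(2-o(1))x_i$, as required.

\medskip
\emph{Case 2: $\eta^*>0$.} Now $h_i\leq1/\eta=O(1)$. By \eqref{e:h}, $\Gamma=N^2/4+O(N)$, and both $k_i$ and $m_i$ equal $N/2+O(\sqrt N)$. In particular, $X\geq x_i=\Gamma\eta/m_i$ is at least of order $N$.

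Equation \eqref{e:h} also gives $h_l\geq(k_l-N/2)^2/N$. So for any fixed $\zeta>0$ and all $l$,
\[
|k_l-N/2|\leq\zeta N+\frac{h_l}{4\zeta}.
\]
By parts (i) and (iv) of Fact \ref{f:basic},
\begin{equation}\label{e:zeta}
Z\geq\Big(\frac12-\zeta\Big)N(X-1)-\frac{n}{4\zeta},\qquad\ell_l\leq1+\frac1{4\zeta}+\Big(\frac12+\zeta\Big)Ny_l .
\end{equation}
As $\zeta$ is arbitrary, it follows that
\begin{equation}\label{e:asym}
\frac1Z=O(N^{-2}),\qquad\max_lq_l\leq\frac XZ\leq\frac{2+o(1)}{N},\qquad\Lambda\leq\Big(\frac12+o(1)\Big)N\eta .
\end{equation}

We next show that $Ny_j\to\infty$. Suppose instead that $y_j=O(1/N)$ along a subsequence, so that $\sum_{l\in\mathcal T}y_l=O(1)$. Let $\mathcal S$ consist of $i$ and its partners. Then
\[
\sum_{s\in\mathcal S}(\eta-y_s)=k_i\eta-(x_i-1)=1-h_i\eta\leq1 .
\]
If $s\in\mathcal S$ has $c_s$ partners in $\mathcal T$, then $k_sy_s\leq x_s\leq O(1)+(k_s-c_s)\eta$. So $\eta c_s\leq O(1)+n(\eta-y_s)$. Summing over $s$, there are $O(N)$ links between $\mathcal S$ and $\mathcal T$.

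Let $\mathcal T_0$ be the set of firms in $\mathcal T$ with at most $\sqrt N$ partners in $\mathcal S$. Then $|\mathcal T_0|\geq N/2-O(\sqrt N)$, and each $l\in\mathcal T_0$ has $m_l\geq k_i-\sqrt N\geq N/2-O(\sqrt N)$. Since $m_l/\Gamma\leq y_l\leq y_j$, these firms have $y_l$ of exact order $1/N$ and $x_l=O(1)$, uniformly in $l$. By \eqref{e:asym}, they have $q_l\Lambda=O(1/N)$. So $\widehat F^1$ is positive in both directions for any two non-partners in $\mathcal T_0$. Stability and Lemma \ref{l:test} force $\mathcal T_0$ to be a clique. But then its member $l$ with the smallest $y_l$ satisfies
\[
y_l\geq\frac{m_l}{\Gamma}\big(1+|\mathcal T_0|y_l\big)\geq\frac1N+\big(1-O(N^{-1/2})\big)y_l .
\]
This implies $Ny_l\to\infty$, a contradiction.

Thus $Ny_j\to\infty$. By \eqref{e:zeta}, $\Lambda_i\leq(\frac12+o(1))Ny_j$. Moreover, $q_i\eta=o(y_j)$, and $m_j\geq\Gamma y_j/X\to\infty$ because $X\leq1+n\eta$. Substituting these bounds and \eqref{e:asym}, and using $\Lambda_j\leq\Lambda$ and $y_j\leq\eta$, we get
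\[
\widehat F^2_{ij}\geq(1-2\eta^*-o(1))\,y_j>0,\qquad\widehat F^2_{ji}\geq(1-2\eta^*-o(1))\,\eta>0 .
\]
This proves part (a).

\medskip
\emph{Part (b).} Take any sequence with $n\to\infty$ and $\gamma_0<\gamma\leq N/4+1-\varepsilon$. It suffices to construct networks that are stable for all large $n$ along this sequence. Let $\Delta_1=1-\varepsilon/2$, and form cliques $\mathcal C_1,\mathcal C_2,\mathcal C_3$ of sizes
\[
s_1=\Big\lfloor\frac N2-\sqrt{N(\Delta_1-\Delta)}\Big\rfloor,\qquad s_2=\Big\lfloor\frac N2-N^{2/3}\Big\rfloor,\qquad s_3=n-s_1-s_2\sim N^{2/3}.
\]
A firm in $\mathcal C_c$ has $x_i=\xi_c:=\Gamma/(\Gamma-s_c(N-s_c))$. By \eqref{e:h},
\[
\xi_1\sim\frac{N}{4\Delta_1},\qquad\xi_2\sim\frac{N^{2/3}}{4},\qquad\xi_3\to1,\qquad Z\sim s_1\xi_1,\qquad Z-s_1\xi_1\sim s_2\xi_2 .
\]
We have $R_{il}=\delta_{il}+y_i$ within a clique and $R_{il}=0$ across cliques, so $\bm\ell=\bm x$. For $i\in\mathcal C_c$ and $j\in\mathcal C_{c'}$ with $c'\neq c$, equation \eqref{e:phi1} gives
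\[
S_i=\xi_c\Big(1-\frac{s_c\xi_c}{Z}\Big),\qquad S_j=-\frac{\xi_cs_{c'}\xi_{c'}}{Z},\qquad\phi_j=-\frac{\xi_c\xi_{c'}}{Z}.
\]
Hence $S_i\sim\xi_2$ for $c\in\{1,2\}$, and $S_i$, $S_j$, and $N\phi_j$ are $O(\xi_2)$ in all cases. By \eqref{e:phi2}, $\phi_i\to1$.

First consider deleting a link between $i$ and a partner $l$. The two firms would then have a common output $q^-$. Applying \eqref{e:post} to the restoration of this link,
\[
\Gamma(q_i-q^-)=q^-\big[(m_i+1)(\phi_i+\phi_l)-2S_i\big].
\]
This is positive for large $n$, since $\phi_l=\phi_i-1\to0$, $m_i\geq N/2$, and $S_i=o(N)$. So deleting a link strictly hurts its endpoints.

Now consider adding a link between $i\in\mathcal C_c$ and $j\in\mathcal C_{c'}$ with $c<c'$. Let $\rho_l=q_l'/q_l$. Equation \eqref{e:pre} reads
\[
\Gamma(\rho_i-1)=K_i\frac{x_j}{x_i}\rho_j-A_i\rho_i,
\]
where $K_i=(m_j-1)\phi_i-S_j\sim m_j$ and $A_i=S_i-(m_i-1)\phi_j$ satisfies $S_i\leq A_i=O(\xi_2)$. The analogous equation holds for $j$. We have $K_ix_j/(\Gamma x_i)=O(1/N)$ and $K_jx_i/(\Gamma x_j)=O(1)$. Therefore both $\rho_i$ and $\rho_j$ are bounded, and $\rho_i\to1$.

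If $c'=3$, then $K_ix_j/x_i=O(N^{1/3})=o(\xi_2)$, while $A_i\geq(1-o(1))\xi_2$. If $(c,c')=(1,2)$, then $K_jx_i/(\Gamma x_j)\to0$, so $\rho_j\to1$ as well. In that case $K_ix_j/x_i\sim2\Delta_1\xi_2$ and $A_i\sim2\xi_2$, with $\Delta_1<1$. In both cases, $\Gamma(\rho_i-1)\to-\infty$. Since $\pi_i'/\pi_i=\rho_i^2(1+O(1/\Gamma))$, the link strictly hurts $i$ for large $n$. So the network is pairwise stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:alln}]
Let $i$ and $j$ be non-partners. The final sentence of the theorem follows from the first and Fact \ref{f:complete}.

\emph{Part (a).} Let $k$, $m$, $x=\Gamma/(\Gamma-km)$, and $q<1/n$ be the common values in the regular network. Put $c=m-1$ and $\theta=mc/\Gamma$. We show that the link raises both outputs.

Suppose first that $\theta<1$, and assume toward a contradiction that $u:=q_i'\leq q$. Substituting \eqref{e:phi2} into \eqref{e:phi3} in the new network gives
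\[
S_l'=m_l'u-(1-B_{li}')-\sum_{s:\,B_{ls}'=0}\frac{m_s'}{\Gamma}S_s' .
\]
The weights in the sum total at most $\theta$, and at most $\theta(c-1)/c$ if $l\in\{i,j\}$. Let $U=\max_l(S_l')^+$ and $V=\max_l(-S_l')^+$. We have $mu\leq1$, and $m_l'=m$ whenever $B_{li}'=0$. Hence
\[
U\leq mu+\theta V,\qquad V\leq1-mu+\theta U .
\]
These imply $V\leq1+\theta^2V$, so $(1-\theta)V\leq1$. Also, $S_i'$ and $S_j'$ are at most $cu+\theta V(c-1)/c$. Using $u<1/4$ and $4(c-1)\leq c^2$,
\[
(1-\theta)(S_i'+S_j')\leq(1-\theta)\frac c2+\theta\,\frac{2(c-1)}{c}\leq\frac c2 .
\]
By \eqref{e:post} and \eqref{e:phi2},
\[
\frac{\Gamma(u-q)}{q}=m(1-2u)-(1-\theta)(S_i'+S_j')\geq\frac m2-\frac c2>0,
\]
a contradiction. The same argument applies to $j$.

Now suppose $\theta\geq1$, and label the firms so that $q_i'\leq q_j'$. In the regular network $\bm R$ is symmetric, so $\phi_l=R_{il}-qx$. Row $i$ of $\bm R$ sums to $x$, and $\bm R=\bm I+\bm R\bm P$ gives $R_{il}\leq(1-1/x)\max_sR_{is}$ for $l\neq i$. The maximum is therefore $R_{ii}\geq x/n$. It follows that $\phi_i>0$ and $\phi_i-\phi_j\geq R_{ii}/x>q$.

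By \eqref{e:phi2}, $S_l=(c/\theta)(\phi_l-\delta_{il}+q)$. So the coefficient $c\phi_i-S_j$ of $q_j'$ in \eqref{e:pre} is positive, and replacing $q_j'$ by $q_i'$ gives
\[
\Gamma(q_i'-q)\geq\frac{cq_i'}{\theta}\big[1-2q+(\theta-1)(\phi_i+\phi_j)\big].
\]
If the network is empty, then $\phi_i+\phi_j=x(1-2q)>0$ and the bracket is positive. Otherwise $c\leq n-2$. We have $c>k$, since $mk<\Gamma\leq mc$, and $\Gamma>\Gamma_0\geq c(k+1)$. Therefore
\[
(\theta-1)x=\frac{mc-\Gamma}{\Gamma-mk}<\frac{c(c-k)}{c-k}=c .
\]
As $\phi_i+\phi_j>-qx$, the bracket is at least $1-(2+c)q\geq1-nq>0$. Thus $q_j'\geq q_i'>q$.

\medskip
\emph{Part (b).} Now $\Gamma\geq5nN/4\geq N^2/4+n^2$, so $\Lambda'\leq\Gamma/n^2$. Write $u=q_i'$. By \eqref{e:phi1} and \eqref{e:phi3}, $S_l'\leq m_l'u\Lambda'$. Then \eqref{e:phi2} gives
\[
\phi_l'\leq-u+n^2u\Lambda'/\Gamma\leq0\qquad\text{for all }l\neq i .
\]
Since $i$ and $j$ are partners in the new network, it follows that $S_i'$ and $S_j'$ lie between $u$ and $\phi_i'+\phi_j'$. By \eqref{e:phi2} again, $\phi_i'\geq1-u$ and $\phi_j'\geq-u$.

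We next bound $u$. The function $\Gamma/m+m-N$ decreases on $[1,n]$, so $h_l'\geq\Gamma/n-1\geq N$ and $\eta'\leq1/N$. Thus $z:=x_i'-1\leq k_i'/N<1$. Firm $i$ and its partners all have $k_l'\geq2$, so $u\leq(1+z)/(N+2z)$. This has two consequences:
\[
u\leq\frac2{N+2},\qquad(m_i-1)u\leq\frac{m_i-1}{N}+\frac{m_i'k_i'}{N^2}\leq\frac{m_i-1}{N}+\frac14 .
\]
The first gives $u\leq2\phi_i'/N$. The second gives
\begin{equation}\label{e:loss}
m_i\phi_j'-S_i'\geq(m_i-1)\phi_j'-\phi_i'\geq-\frac{m_i-1}{N}-\frac14-\phi_i' .
\end{equation}

In the original network, $y_l\leq nX/\Gamma\leq4X/(5N)$ for all $l$. With $t=m_j-1$, we obtain $x_j/x_i\geq x_j/X\geq1-4t/(5N)$. We claim that
\begin{equation}\label{e:gain}
\frac{x_j}{x_i}\big(m_j\phi_i'-S_j'\big)\geq\frac54\phi_i' .
\end{equation}
If $t=1$, then $S_j'=u$ and the left side is at least $(1-\frac4{5N})(2-\frac2N)\phi_i'$. If $2\leq t\leq N-2$, it is at least $t(1-\frac{4t}{5N})\phi_i'\geq(2-\frac{16}{5N})\phi_i'$. Both coefficients exceed $5/4$ for $N\geq5$.

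Combining \eqref{e:post}, \eqref{e:loss}, and \eqref{e:gain},
\[
\frac{\Gamma(q_i'-q_i)}{q_i}\geq-\frac u4-\frac{m_i-1}{N}\geq-\frac{2m_i-1}{2N}=-\Gamma\tau_i .
\]
So $i$ strictly gains by Proposition \ref{p:link}. The argument for $j$ is the same.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:eff}]
Write $\av{\cdot}$ for an average over firms, and define
\[
\sigma_l=\frac{nq_l}{Q},\qquad v_l=\sigma_l-1,\qquad t_l=\frac n2-d_l=m_l-\frac n2,\qquad g_l=\sigma_lt_l .
\]
Let $V=\av{v^2}$, $D=\av{\sigma t^2}$, $H=\av{g^2}$, and $c=\av{vg}$. The sum in part (b) is $D$. Note that
\[
k_lm_l=\frac{n(n+2)}4+t_l-t_l^2 .
\]
Since $\Gamma\geq5nN/4\geq N^2$, Fact \ref{f:basic}(ii) gives $\sigma_l\geq1/\Lambda\geq3/4$. Hence $H\geq3D/4$.

We first bound the variance of market shares. Let $\mathcal E(\cdot,\cdot)$ be the bilinear form of the graph Laplacian $\operatorname{diag}(k_l)-\bm B$, whose eigenvalues lie in $[0,n]$. Put $f_l=m_l\sigma_l=\frac n2+\frac n2v_l+g_l$. By \eqref{e:foc}, the vector $\Gamma\bm\sigma-\bm B\bm f$ is constant. Multiplying it by $\bm v$, whose entries sum to zero, gives
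\[
\Gamma V=\av{v\sigma km}-\frac1n\mathcal E(\bm v,\bm f).
\]
Completing the square,
\[
\mathcal E(\bm v,\bm f)=\frac n2\mathcal E(\bm v,\bm v)+\mathcal E(\bm v,\bm g)\geq-\frac{\mathcal E(\bm g,\bm g)}{2n}\geq-\frac{nH}{2}.
\]
Also, $\av{v\sigma km}=\frac{n(n+2)}4V+c+D-H$. Therefore
\[
U:=\Big(\Gamma-\frac{n(n+2)}4\Big)V\leq D-\frac H2+c .
\]
Our bound on $\Gamma$ implies $n^2V\leq U$ and $\Gamma V\leq4U/3$. Then $c\leq(n^2V+H)/(2n)\leq(U+H)/(2n)$, which gives $c\leq(D+H/2)/(2n-1)$. Since $(n+4)/(3(2n-1))\leq8/21$,
\begin{align}
N\Gamma V-nc-H&\leq\frac{4N}3\Big(D-\frac H2\Big)+\frac{n+4}{3}c-H\notag\\
&\leq\frac{4N}3\Big(D-\frac H2\Big)+\frac8{21}\Big(D+\frac H2\Big)-H\leq\Big(\frac{5n}6+\frac58\Big)D,\label{e:var}
\end{align}
where the last step uses $H\geq3D/4$.

We now turn to welfare. Let $\beta_l=1-k_lm_l/(N\Gamma)$. By \eqref{e:Q} and Proposition \ref{p:eq}, $\mathcal W=nw/N^2$, where
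\[
w=\frac{n/2+\av{\sigma^2a}}{\av{\sigma\beta}^2}.
\]
Let $a_*$ and $\beta_*$ be the values of $a_l$ and $\beta_l$ at $t_l=0$, so that
\[
a_l=a_*-\frac{nt_l+t_l^2}{N\Gamma},\qquad\beta_l=\beta_*+\frac{t_l^2-t_l}{N\Gamma}.
\]
Put $w_*=(n/2+a_*)/\beta_*^2$ and $K=2w_*\beta_*$. As $\beta_*\leq a_*\leq1$, we have $K\geq n+2$. By the definitions,
\begin{equation}\label{e:wid}
(w-w_*)\av{\sigma\beta}^2=\av{\sigma^2a}-a_*-w_*\big(\av{\sigma\beta}^2-\beta_*^2\big).
\end{equation}
We substitute $\av{\sigma^2}=1+V$, $\av{\sigma^2t}=\av g+c$, and $\av{\sigma\beta}^2-\beta_*^2\geq2\beta_*(D-\av g)/(N\Gamma)$. With \eqref{e:var}, this yields
\begin{align}
N\Gamma(w-w_*)\av{\sigma\beta}^2&\leq N\Gamma V-nc-H-n\av g-K(D-\av g)\notag\\
&\leq-\Big(\frac n6-\frac58\Big)D-(K-n)(D-\av g).\label{e:welfare}
\end{align}

\emph{Part (a).} If $n$ is even, each $t_l$ is an integer, so $D-\av g=\av{\sigma(t^2-t)}\geq0$. Since $n/6>5/8$, inequality \eqref{e:welfare} gives $w<w_*$ unless all $t_l$ are zero. Regular networks of degree $n/2$ exist, and each of them has $w=w_*$.

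\emph{Part (b).} Let $n\geq5$ be odd, and suppose $D\geq4$. By the Cauchy--Schwarz inequality, $\av g\leq\sqrt D\leq D/2$. Since $\av{\sigma\beta}\leq1$, inequality \eqref{e:welfare} gives
\[
N\Gamma(w_*-w)\geq\Big(\frac n6+\frac38\Big)D\geq\frac{2n}3+\frac32 .
\]
One of $(n\pm1)/2$ is even, so there is a regular network of that degree. Let $\widetilde w$, $t\in\{-\frac12,\frac12\}$, and $\beta$ be its values. Both $\beta$ and $\beta_*$ lie between $1-1/(5n)\geq0.96$ and $1$. By \eqref{e:wid},
\[
N\Gamma(w_*-\widetilde w)\beta^2=nt+t^2+w_*(\beta+\beta_*)(t^2-t).
\]
The right side is at most $n/2+1/4$ if $t=1/2$, and at most $-n/2+1/4+0.82(n+2)$ if $t=-1/2$. Both are at most $n/2+1$ for $n\geq5$. Hence
\[
N\Gamma(w_*-\widetilde w)\leq\frac{n/2+1}{0.92}<\frac{2n}3+\frac32 .
\]
So $\widetilde w>w$, and a network with $D\geq4$ is not efficient.
\end{proof}

\end{document}
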